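\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{pro*}{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[teo]{{\rm EXAMPLE}}

\title{Bundles of bounded symmetric domains over a compact Riemann surface.}
\author{Claude}
\date{Autonomous unpublished manuscript}

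\begin{document}
\maketitle

\begin{abstract}
Let $E$ be a holomorphic fibre bundle over a compact Riemann surface whose
fibre is a bounded symmetric domain. We prove that $E$ is Stein if and only if
it has no holomorphic section. It follows that $E$ is always weakly
$1$-complete. No assumption is made on the rank of the fibre or on the monodromy.
\end{abstract}

\section*{Introduction}

Let $D$ be a bounded symmetric domain and let $E$ be a locally trivial
holomorphic bundle with fibre $D$ over a complex manifold $M$. Such a bundle is
flat, so it is determined by its monodromy $\rho:\pi_1(M)\to\Aut(D)$. If $M$ is
Stein, then so is $E$, by a theorem of J.-L. Stehl\'e (\cite{Ste75}). If $M$ is
compact, then $E$ may contain compact subvarieties, and the first question is
whether it is \emph{weakly $1$-complete}, i.e. whether it has a smooth
plurisubharmonic exhaustion.

K. Diederich and J. E. Forn\ae ss (\cite{DiFo82}) found a disc bundle over a
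Hopf manifold with no such exhaustion. On the other hand K. Diederich and
T. Ohsawa (\cite{DiOh85}) proved, by means of harmonic sections, that every disc
bundle over a compact K\"ahler manifold is weakly $1$-complete. A. Seo
(\cite{Seo22}) extended their theorem to bounded symmetric fibres under the
assumption that $\rho$ is reductive, which is the condition for a harmonic
section to exist. For ball bundles, see also the recent papers of M. Adachi,
S. Lee and A. Seo (\cite{ALS26}) and of M. Takakura (\cite{Tak26}).

This leaves the following problem: is $E$ weakly $1$-complete for every $D$ and
every $\rho$, and when is it Stein? For fibres of higher rank and non-reductive
monodromy it has, to our knowledge, remained open even when $M$ is a curve. Here
we solve it for curves. We prove

\begin{thm*}
Let $E$ be a holomorphic fibre bundle over a compact Riemann surface whose fibre
is a bounded symmetric domain. Then $E$ is Stein if and only if it has no
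holomorphic section. In all cases $E$ is weakly $1$-complete, and it is Stein
whenever its monodromy is not reductive.
\end{thm*}

The fibre may be reducible or exceptional. It cannot be an arbitrary bounded
Stein domain, since the non-Stein bundle of G. Coeur\'e and J.-J. Loeb
(\cite{CoLo85}) covers a bundle over an elliptic curve which has no holomorphic
section. We claim no novelty for fibres of rank one, nor for weak
$1$-completeness in the reductive case. K\"ahler bases of dimension at least two
are not treated, and for them the problem remains open.

The starting point is the method by which S. Vitali (\cite{Vit12}), following
C. Miebach (\cite{Mie10}), showed that cyclic quotients of the crown domain are
Stein. One realizes the domain as an invariant tube in a larger manifold
obtained by complexifying a solvable group. One then proves that the quotient of
the larger manifold is Stein, and returns to the tube by the theorem of
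F. Docquier and H. Grauert (\cite{DoGr60}). In our situation a non-reductive
monodromy lies in a maximal parabolic subgroup with unipotent radical $N$. The
domain is a tube over a convex cone $\Omega$ in a manifold $\widehat D$ on which
$N^\C$ acts, and so $E$ is a locally Stein domain in a bundle $\widehat E$ with
fibre $\widehat D$.

After an inductive reduction two cases remain. If the monodromy acts on $\Omega$
through a compact group, we prove that $\widehat E$ is Stein
(Prop.~\ref{HAT}). Loeb's criterion, which serves this purpose in \cite{Vit12},
is replaced by a Bochner formula and by the vanishing of a cup product. In the
other case the cone yields a plurisubharmonic function whose Levi form in the
direction of the base decays at an arbitrarily slow exponential rate
(Prop.~\ref{CONE}). This suffices, because $E$ always has an exhaustion which is
plurisubharmonic up to an exponentially small error (Prop.~\ref{CRIT}).

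As a consequence one obtains a criterion which does not involve the complex
structure of the base (Prop.~\ref{TOLEDO}).

\begin{pro*}
If the monodromy group is not relatively compact and the Toledo invariant is
non-positive, then $E$ is Stein.
\end{pro*}

Section 1 fixes the notation and lists the Stein criteria that we use. In
section 2 we deal with reductive monodromy and construct the almost
plurisubharmonic exhaustion. The tube realization is recalled in section 3, and
the bundle $\widehat E$ is studied in section 4. Section 5 contains the proof of
the theorem.

\section{Preliminaries.}

Let $S$ be a compact Riemann surface with a conformal metric of constant
curvature. Denote by $\Gamma$ its fundamental group and by $\widetilde S$ its
universal covering. If $\Gamma$ acts by biholomorphisms on a complex manifold
$Z$, put
$$E_Z:=(\widetilde S\times Z)/\Gamma .$$
We identify sections of $E_Z\to S$ with equivariant maps $\widetilde S\to Z$.

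Let $D$ be a bounded symmetric domain with complex structure $J$. Its Bergman
metric is complete, K\"ahler and non-positively curved; we write $d$ for the
distance. Let $G$ be the identity component of $\Aut(D)$ and $\g$ its Lie
algebra. By \cite{Roy74}, every holomorphic bundle over $S$ with fibre $D$ is of
the form $E=E_D$ for a homomorphism $\rho:\Gamma\to\Aut(D)$. Points of
$\widetilde S\times D$ are denoted by $(z,w)$.

All computations are made along an arbitrary holomorphic disc with coordinate
$\tau=\tau_1+i\tau_2$. We write
$$\partial=\partial/\partial\tau,\qquad \db=\partial/\partial\bar\tau,\qquad
\Lv=\partial\db,\qquad \omega=|\partial z|^2 ,$$
and we identify a differential form with the coefficient of its pull-back to the
disc. Thus $\Lv u$ is the Levi form of $u$, and $\omega$ is the metric of $S$.
Tangent vectors on which $\omega$ vanishes are called \emph{vertical}. For a
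continuous function $u$, inequalities for $\Lv u$ are meant in the sense of
currents. The letter $C$ stands for a constant which may change from line to
line.

Since $S$ is a compact curve, for every smooth real $(1,1)$-form $\gamma$ on $S$
there is a smooth function $\beta$ on $S$ with
\begin{equation}\label{BETA}
\gamma+\Lv\beta=c\,\omega,\qquad\text{where } c=\textstyle\int_S\gamma\,\big/\int_S\omega .
\end{equation}

The following criteria are classical. For (i) see \cite{Nar62}, for (ii) see
\cite{Nar62} and \cite{Ste56}. Statement (iii) is a consequence of
\cite{DoGr60}, recorded in \cite[Lemma~5.2]{Vit12}.

\begin{prop}\label{STEIN} Let $X$ be a complex manifold.
\begin{itemize}
\item[{\rm(i)}] If $X$ has a continuous, strictly plurisubharmonic exhaustion,
then it is Stein.
\item[{\rm(ii)}] If $\phi$ is a continuous plurisubharmonic function on $X$ and
all the sets $\{\phi<c\}$ are Stein, then $X$ is Stein.
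\item[{\rm(iii)}] Let $\Gamma$ act freely and properly discontinuously on $X$,
and let $X'$ be an invariant Stein domain of $X$. If $X/\Gamma$ is Stein, then so
is $X'/\Gamma$.
\end{itemize}
\end{prop}

\begin{defi}
The homomorphism $\rho$ is \emph{reductive} if the induced representation of
$\Gamma$ on $\g$ is completely reducible.
\end{defi}

This property is not affected by passing to a subgroup of finite index. By
\cite{BoTi71}, a subgroup of a real reductive algebraic group whose Zariski
closure is not reductive lies in a proper parabolic subgroup. One also has

\begin{teo}\label{CORLETTE}{\rm (\cite{Cor88}, cf. \cite{Lab91})}
The bundle $E$ has a harmonic section if and only if $\rho$ is reductive.
Likewise, a completely reducible real representation $W$ of $\Gamma$ admits an
equivariant harmonic map from $\widetilde S$ to the symmetric space of inner
products on $W$.
\end{teo}

Such maps are real-analytic. Note that holomorphic sections of $E$ are harmonic.

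\section{Harmonic and almost harmonic sections.}

Let $f$ be a smooth section of $E$. Along a holomorphic disc denote by $f_j$ and
$w_j$ the derivatives of $f(z)$ and $w$ with respect to $\tau_j$. Put
$T(f):=\frac14(\nabla_1f_1+\nabla_2f_2)$; this is a constant multiple of $\omega$
times the tension field of $f$. As $w$ is holomorphic, hence harmonic, every
smooth function $\Psi$ on $D\times D$ satisfies
\begin{equation}\label{CHAIN}
\Lv\,\Psi(f,w)=\frac14\sum_{j=1}^2\Hess\Psi\big((f_j,w_j),(f_j,w_j)\big)
+d\Psi\big(T(f),0\big).
\end{equation}
The distance $d$ is convex on $D\times D$. Moreover, by the second variation
formula (cf. \cite{ScYa79}), the Hessian of $d^2$ on a vector $(X,X')$ is at
least $2|X'-\Pi X|^2$. Here $\Pi$ is parallel transport along the geodesic
joining the two points. The next proposition is a variant of the arguments in
\cite{DiOh85} and \cite{Seo22}.

\begin{prop}\label{HARM}
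Let $f$ be a harmonic section of $E$. Then $\varphi:=d(f(z),w)^2$ is a smooth
plurisubharmonic exhaustion of $E$. Its Levi form is positive on non-zero
vertical vectors, and
\begin{equation}\label{SPEED}
|w_1|^2\le 4\Lv\varphi+C\omega .
\end{equation}
If $f$ is not holomorphic, then $E$ is Stein.
\end{prop}

\begin{proof}
By (\ref{CHAIN}) one has
$$\Lv\varphi\ge\tfrac12\big(|w_1-\Pi f_1|^2+|w_2-\Pi f_2|^2\big),$$
which gives the first assertions. Since $w_2=Jw_1$ and $\Pi$ commutes with $J$,
the right hand side is at least $\gamma:=\frac14|f_2-Jf_1|^2$. This is a
semipositive $(1,1)$-form on $S$, which is non-zero if $f$ is not holomorphic.
In that case take $\beta$ and $c>0$ as in (\ref{BETA}). Then
$\Lv(2\varphi+\beta)\ge\Lv\varphi+c\,\omega$, so $2\varphi+\beta$ is a strictly
plurisubharmonic exhaustion.
\end{proof}

For the rest of this section assume that $\rho(\Gamma)\subset G$. We approximate
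harmonic sections by the standard degeneration of $\rho$ to its
semisimplification.

\begin{lemma}\label{ALMOST}
There are constants $C,\varepsilon_0>0$ and smooth sections $f^t$ of $E$, for
$t\ge0$, such that
$$d(f^t,f^0)\le t\qquad\text{and}\qquad |T(f^t)|\le Ce^{-\varepsilon_0t}\omega .$$
\end{lemma}

\begin{proof}
If $\rho$ is reductive, take a fixed harmonic section. Otherwise let $L'N'$ be a
Levi decomposition of a parabolic subgroup of $G$ which is minimal among those
containing $\rho(\Gamma)$. The projection $\rho'$ of $\rho$ to $L'$ lies in no
proper parabolic subgroup of $L'$. Hence it is reductive, and there is a
$\rho'$-equivariant harmonic map $g:\widetilde S\to D$. As $N'$ is contractible,
there is a smooth map $n:\widetilde S\to N'$ with
$n(\gamma z)=\rho(\gamma)n(z)\rho'(\gamma)^{-1}$.

Choose $H\in\g$ centralized by $L'$ such that ${\rm ad}(H)$ is diagonalizable
with positive eigenvalues on the Lie algebra of $N'$. Put $a_t=\exp(tH)$ and
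$$f^t(z):=n(z)\,a_t\,g(z).$$
These maps are $\rho$-equivariant, so it is enough to estimate them on a compact
subset of $\widetilde S$ which projects onto $S$. There $a_t^{-1}na_t$ tends to
the identity exponentially fast in the $C^2$-norm. Since
$a_t^{-1}f^t=(a_t^{-1}na_t)g$ and $T(g)=0$, the second estimate follows.
Finally $d(f^t,f^0)=d(a_tg,g)\le Ct$, and a rescaling of $H$ gives the first
one.
\end{proof}

Consider the exhaustion $\delta:=d(f^0(z),w)$ of $E$, and set
$\nu:=\varepsilon_0/52$.

\begin{prop}\label{CRIT}
Assume that there is a continuous function $u\ge0$ on $E$ such that
$\Lv u\ge c\,e^{-\nu\delta}\omega$ for some $c>0$. Then $E$ is Stein.
\end{prop}

\begin{proof}
The function $\sqrt{1+d^2}$ is smooth and convex on $D\times D$. It is
$1$-Lipschitz in the first variable, and its Hessian in the second variable is
positive definite. For integers $k\ge1$ define
$$\theta_k:=k\Big(\sqrt{1+d(f^k(z),w)^2}-2k\Big),\qquad \Theta:=\max_{k\ge1}\theta_k .$$
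By (\ref{CHAIN}) and Lemma~\ref{ALMOST}, the form $\Lv\theta_k$ is positive on
non-zero vertical vectors, and
$$\Lv\theta_k\ge-Cke^{-\varepsilon_0k}\omega,\qquad
k(\delta-3k)\le\theta_k\le k(\delta+1-k).$$
In particular the maximum is locally taken over finitely many indices.

At a point where $\delta\ge12$, the choice $k=\lfloor\delta/6\rfloor$ shows that
$\Theta\ge\delta^2/24$. So $\Theta$ is an exhaustion. Any index $k$ realizing the
maximum at such a point satisfies $k(\delta+1)\ge\delta^2/24$, whence
$k\ge\delta/26$. As $ke^{-\varepsilon_0k}\le Ce^{-\varepsilon_0k/2}$, there is a
constant $C_1$ such that, at every point of $E$ and for every index $k$ realizing
the maximum there,
$$\Lv\theta_k\ge-C_1e^{-\nu\delta}\omega .$$

Choose $K$ with $Kc>C_1$. For these indices the form
$\Lv\theta_k+Kc\,e^{-\nu\delta}\omega$ is positive definite at the given point.
Thus $\Theta+Ku$ is locally a maximum of finitely many strictly plurisubharmonic
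functions. Now apply (i) of Proposition~\ref{STEIN}.
\end{proof}

\begin{cor}\label{QUOT}
If the projection $E\to S$ factors holomorphically through a Stein manifold,
then $E$ is Stein.
\end{cor}

\begin{proof}
On the Stein manifold, a sufficiently convex and increasing function of a smooth
strictly plurisubharmonic exhaustion is non-negative and has Levi form at least
$\omega$. Pull it back to $E$.
\end{proof}

\section{The tube realization of a symmetric domain.}\label{TUBE}

Let $D$ be irreducible. The maximal parabolic subgroups of $G$ are the
normalizers of the proper boundary components of $D$. Fix such a component $F$
and denote its normalizer by $P$. Then $F$ is a point or a bounded symmetric
domain of smaller dimension. We recall the realization of $D$ as a Siegel domain
of the third kind over $F$, in a form suited to our purposes.

\begin{teo}\label{KW}{\rm (\cite{WoKo65}, cf. \cite[Ch.~III, \S\S3--4]{AMRT10},
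\cite[Ch.~III]{Sat80})}
The group $P$ is transitive on $D$ and has a Levi decomposition $LN$ with the
following properties.
\begin{itemize}
\item[{\rm(i)}] The Lie algebra of $N$ is a sum $V\oplus U$ of $L$-invariant
subspaces, with $U$ central and $[V,V]\subset U$. The group $L$ acts on $F$ by
biholomorphisms and preserves an irreducible symmetric cone $\Omega\subset U$.
\item[{\rm(ii)}] There is an $L$-equivariant holomorphic family of subspaces
$V_p^+\subset V^\C$, $p\in F$, such that $V^\C=V_p^+\oplus V_p^-$ with
$V_p^-:=\overline{V_p^+}$, and
$$[V_p^+,V_p^+]=0,\qquad i[\bar b,b]\in\overline\Omega\setminus\{0\}
\quad\text{for } b\in V_p^+\setminus\{0\}.$$
\item[{\rm(iii)}] Let $\widehat D$ be the holomorphic bundle over $F$ with fibres
$N^\C/\exp V_p^+$, on which $N$ acts by left translations and $L$ by conjugation.
Then $D$ is $P$-equivariantly biholomorphic to the tube in $\widehat D$ whose
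fibres are the images of $N\exp(i\Omega)$.
\item[{\rm(iv)}] The faces of $\overline\Omega$ other than $\{0\}$ and
$\overline\Omega$ correspond $P$-equivariantly to the proper boundary components
$F'\ne F$ whose closure contains $F$. Every proper parabolic subgroup of
$\Aut(\Omega)$ preserves such a face.
\end{itemize}
\end{teo}

In the notation of \cite{AMRT10}, the manifold $\widehat D$ is the open subset
$D(F)=U^\C\cdot D$ of the compact dual.

Every point of $\widehat D$ over $p$ is the class of a unique element
$\exp(v+x+iy)$, with $v\in V$ and $x,y\in U$. We use $(p,v,x,y)$ as coordinates,
so that $D=\{y\in\Omega\}$. The group $L$ acts diagonally, while
$\exp(v_0+x_0)\in N$ acts by
$$(p,v,x,y)\longmapsto\big(p,\ v+v_0,\ x+x_0+\tfrac12[v_0,v],\ y\big).$$
The quotient $Z:=\widehat D/U^\C$ has coordinates $(p,v)$. It is the total space
of the holomorphic vector bundle $V^\C/V^+$ over $F$.

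Write $a=a^++a^-$ for the decomposition of $a\in V^\C$ determined by $p$. Along a
holomorphic disc in $F$, the operator $\db$ preserves sections of $V^+$ and
$\partial$ preserves sections of $V^-$. The formulas
$$\vartheta a:=(\partial a)^-\quad(a\in V^+),\qquad
\vartheta^*a:=(\db a)^+\quad(a\in V^-)$$
define pointwise linear maps, and $\overline{\vartheta a}=\vartheta^*\bar a$. Let
$\Omega^*\subset U^*$ be the open dual cone.

\begin{lemma}\label{EQ}
Along a holomorphic disc in $\widehat D$ the vector $b:=\db v$ lies in $V^+$, and
\begin{equation}\label{CR}
\db x+i\db y=\tfrac12[v,b],
\end{equation}
\begin{equation}\label{SECOND}
\Lv v=2\re(\vartheta b),\qquad \Lv x=\re[b,\vartheta v^+],\qquad
\Lv y=-\tfrac i2[\bar b,b].
\end{equation}
For $\lambda\in\overline{\Omega^*}\setminus\{0\}$, the function $\lambda(y)$ is
positive and plurisuperharmonic on $D$. Its logarithm is Lipschitz, with a
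constant $C_2$ independent of $\lambda$.
\end{lemma}

\begin{proof}
A disc $(p,n)$ in $F\times N^\C$ projects to a holomorphic disc in $\widehat D$
if and only if $p$ is holomorphic and $n^{-1}\db n\in V_p^+$. For
$n=\exp(v+x+iy)$ one has
$$n^{-1}\db n=\db v+\db x+i\db y-\tfrac12[v,\db v].$$
This shows that $b\in V^+$ and gives (\ref{CR}).

The vector $\Lv v=\partial b$ is real and its component in $V^-$ is
$\vartheta b$, so $\Lv v=2\re(\vartheta b)$. Applying $\partial$ to (\ref{CR})
yields
$$\Lv x+i\Lv y=\tfrac12[v,\Lv v]+\tfrac12[\bar b,b].$$
On the right the first term is real and the second is imaginary. This gives
$\Lv y$, and also $\Lv x=\re[v^+,\vartheta b]$. By differentiating $[V^+,V^+]=0$
one sees that $[v^+,\vartheta b]=[b,\vartheta v^+]$.

Since $\Lv y\in-\overline\Omega$, the function $\lambda(y)$ is
plurisuperharmonic. At a fixed point of $D$ the gradient of $\log\lambda(y)$ is
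bounded uniformly in $\lambda$, because the rays of $\overline{\Omega^*}$ form a
compact set. The same bound holds everywhere, as $P$ is transitive and $y$ is
equivariant.
\end{proof}

\begin{ex}
Let $D$ be the Siegel upper half-space of matrices
$\left(\begin{smallmatrix}t&\zeta\\ \zeta&p\end{smallmatrix}\right)$ and let $F$
be the upper half-plane, with coordinate $p$. Then $V=\R^2$, $U=\R$ and
$\Omega=\R_{>0}$. One has $V_p^+=\C\,(-p,1)$ and $[v,v']=2(v_2v_1'-v_1v_2')$. The
coordinates are given by
$$\zeta=v_1+pv_2,\qquad t=x+iy+v_1v_2+pv_2^2 .$$
Thus $\widehat D=F\times\C^2$ and $y=\im t-(\im\zeta)^2/\im p$.
\end{ex}

\section{Quotients of the ambient manifold.}\label{AMBIENT}

We keep the notation of the previous section and assume that
$\rho(\Gamma)\subset P$. There are holomorphic maps
$$E\subset\widehat E:=E_{\widehat D}\longrightarrow E_Z\longrightarrow E_F
\longrightarrow S .$$
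The aim of this section is to prove

\begin{prop}\label{HAT}
Assume that the image of $\Gamma$ in $GL(U)$ is relatively compact and that $E_F$
has a holomorphic section $f$. Then either $E$ has a holomorphic section or
$\widehat E$ is Stein.
\end{prop}

By averaging we obtain $\Gamma$-invariant elements $y_0\in\Omega$ and
$\lambda\in\Omega^*$, and an invariant Euclidean norm on $U$. Let $\varphi$ be the
exhaustion of $E_F$ associated to $f$ in Proposition~\ref{HARM}; it is zero if $F$
is a point. Over a compact subset of $E_F$, inequality (\ref{SPEED}) gives
\begin{equation}\label{THETA}
\|\vartheta\|^2\le C(\Lv\varphi+\omega).
\end{equation}

The Hermitian form $Q(a,a'):=i\lambda[a,\bar a']$ on $V^\C$ is invariant under the
linear action of $\Gamma$; we write $Q(a)$ for $Q(a,a)$. It is negative definite
on $V_p^+$ and positive definite on $V_p^-$, and these spaces are orthogonal. Put
$$\|a\|^2:=Q(a^-)-Q(a^+).$$
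By differentiating $Q(V^+,V^-)=0$ one checks that $\vartheta^*$ is the adjoint of
$\vartheta$ for this metric. Projecting the flat connection to $V^+$ and to
$V^-\cong V^\C/V^+$ gives their Chern connections, with components $\nabla'$ and
$\nabla''$. Their curvatures are
\begin{equation}\label{CURV}
[\nabla',\nabla'']=\vartheta^*\vartheta\quad\text{on }V^+,\qquad
[\nabla',\nabla'']=-\vartheta\vartheta^*\quad\text{on }V^- .
\end{equation}

The spaces $V^+_{f(z)}$ form a polarized variation of Hodge structure of weight
one on $S$. Let $\U:=\bigcap_zV^+_{f(z)}$ be the largest flat subbundle of $V_f^+$.
Let $\A$ be its orthogonal complement in $V_f^+$. This is a holomorphic
subbundle, since the $Q$-orthogonal complement of $\U$ in $V^\C$ is flat. One has
an orthogonal splitting into flat bundles
$$V^\C=(\U\oplus\overline\U)\oplus(\A\oplus\overline\A).$$
The first summand is unitary, and we mark the components in it by a superscript
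$u$. The following lemma is a form of Fujita's decomposition (\cite{Fuj78},
cf. \cite{CaDe17}).

\begin{lemma}\label{FUJITA}
If $\A\neq0$, then it has a Hermitian metric of positive curvature.
\end{lemma}

\begin{proof}
On a compact curve such a metric exists on every ample bundle (\cite{Ume73},
\cite{CaFl90}). Moreover a bundle is ample if all its non-zero quotient bundles
have positive degree (\cite{Har71}).

Suppose that $\A$ has a non-zero quotient of degree at most zero, and identify it
with the orthogonal complement $\mathcal R$ of the kernel. By (\ref{CURV}), its
curvature is the sum of the compression of $\vartheta^*\vartheta$ and a
semipositive term given by the second fundamental form. Both must vanish. Then
$\mathcal R$ is $\nabla$-parallel and is annihilated by $\vartheta$. So it is a
flat subbundle of $V^\C$ contained in $\A$, against the definition of $\U$.
\end{proof}

The group $\Gamma$ acts on the coordinate $v$ by affine transformations. The fact
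that this action lifts to $N$ has the following consequence.

\begin{lemma}\label{CUP}
There is a smooth map $e:\widetilde S\to V$, equivariant for the affine action,
such that $\db e=\alpha+a$. Here $a$ has values in $\A$, while $\alpha$ has values
in $\U\oplus\overline\U\oplus\overline\A$ and $\partial\alpha=0$. Moreover
\begin{itemize}
\item[{\rm(i)}] $\int_SQ(\alpha)\ge0$, with equality if and only if $a=0$;
\item[{\rm(ii)}] if $a=0$ and $e$ is not constant, then $\alpha^u\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For a smooth equivariant map $e$, the differential $de$ is a closed $1$-form on
$S$ with values in the flat bundle $V$. By adding to $e$ a section of this bundle
we may assume that $de$ is harmonic for the Hodge metric of $f$. Let $a$ be the
component of $\db e$ in $\A$, and let $\alpha$ be the rest.

The $(0,1)$-part of a harmonic form with unitary coefficients is closed, so
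$\partial\alpha^u=0$. The component of $\db e$ in $\overline\A$ is the part of
total Hodge type $(0,2)$ of a harmonic form with values in $\A\oplus\overline\A$.
It is closed as well, because the Laplacian preserves the total type (a theorem
of P. Deligne, see \cite[\S2]{Zuc79}). Hence $\partial\alpha=0$.

The fibres of $N\to N/\exp U=V$ are affine spaces. So there is a smooth map
$\xi:\widetilde S\to U$ such that $(e,\xi)$ is equivariant for the action on
$(v,x)$. Then $\lambda(d\xi-\frac12[e,de])$ is a $1$-form on $S$, and its
differential is a non-zero constant multiple of the $(1,1)$-form $Q(\db e)$. By
Stokes' theorem and the orthogonality of $\alpha$ and $a$,
$$0=\int_SQ(\db e)=\int_SQ(\alpha)+\int_SQ(a).$$
As $Q$ is negative definite on $\A$, this proves (i).

If $a=0$ and $\alpha^u=0$, then $\alpha$ has values in $\overline\A$, where $Q$ is
positive definite. So $\alpha=0$, and the real map $e$ is constant.
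\end{proof}

Put $s:=v-e(z)$ and $\sigma:=s^-$. Then $h:=\|\sigma\|^2$ is a smooth function on
$E_Z$, and $h+\varphi$ is an exhaustion of $E_Z$.

\begin{lemma}\label{BOCHNER}
One has $\nabla''\sigma=-\alpha^--a^-$ and
\begin{equation}\label{LH}
\begin{split}
\Lv h={}&\|\nabla'\sigma\|^2+\|\vartheta^*\sigma+\alpha^+\|^2+Q(\alpha)\\
&+\|a^-\|^2+2\re\langle\alpha^-,a^-\rangle-2\re\langle\nabla'a^-,\sigma\rangle .
\end{split}
\end{equation}
If $a=0$, then $\Lv h\ge\frac12\|\db v\|^2+Q(\alpha)$.
\end{lemma}

\begin{proof}
For any $V^\C$-valued function $m$ on the disc,
$$\nabla''m^-=(\db m)^-,\qquad \nabla'm^-=(\partial m)^--\vartheta m^+ .$$
Since $\db v\in V^+$ and $\partial\alpha=0$, it follows that
$\nabla''\sigma=-\alpha^--a^-$ and
$\nabla'\nabla''\sigma=\vartheta\alpha^+-\nabla'a^-$. By (\ref{CURV}),
$$\Lv h=\|\nabla'\sigma\|^2+\|\nabla''\sigma\|^2+\|\vartheta^*\sigma\|^2
+2\re\langle\nabla'\nabla''\sigma,\sigma\rangle .$$
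Substitute, complete the square and use $Q(\alpha)=\|\alpha^-\|^2-\|\alpha^+\|^2$.
This gives (\ref{LH}).

If $a=0$, then $s^+=\bar\sigma$ implies that
$$\db v=(\db s)^++\alpha^+=\overline{\nabla'\sigma}+(\vartheta^*\sigma+\alpha^+),$$
and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{HAT}]
The map $\widehat E\to E_Z$ is a holomorphic affine bundle. If $E_Z$ is Stein,
this bundle has a section by Cartan's Theorem~B. It is then a vector bundle, and
$\widehat E$ is Stein. We distinguish three cases. In the first two we show that
$E_Z$ is Stein.

\medskip\noindent
\emph{Case 1: $a\neq0$.} Then $\A\ne0$, and we give $\A$ the metric of
Lemma~\ref{FUJITA}. The composition
$$\kappa:\A\longrightarrow V^\C\longrightarrow V^\C/V_p^+\cong V_p^-$$
is a holomorphic section of ${\rm Hom}(\A,V^-)$ over $E_F$. It does not vanish
identically, for otherwise $\A$ would be contained in $\U$. We work outside its
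zero set and use the Hilbert--Schmidt norm. Put
$$B:=\frac{\|\nabla'\kappa\|^2}{\|\kappa\|}+\|\kappa\|\,\omega,\qquad
\text{so that}\qquad 2\|\nabla'\kappa\|\sqrt\omega\le B .$$
As $\A$ is positive and $V^-$ is seminegative,
$\Lv\|\kappa\|^2\ge\|\nabla'\kappa\|^2+c_0\|\kappa\|^2\omega$ for some $c_0>0$.
Also $\big|\partial\|\kappa\|\big|\le\frac12\|\nabla'\kappa\|$. It follows that
\begin{equation}\label{LK}
\Lv\|\kappa\|\ge c_1B\qquad\text{for some }c_1>0 .
\end{equation}

Fix $c>0$ and consider the open set $W:=\{\varphi<c\}$ of $E_Z$. For $\Lambda\ge1$
put $R:=\sqrt{\Lambda+h}$. The constants $C$ below depend on $c$ but not on
$\Lambda$. On $W$ one has $\|\kappa\|\le C$ and $\|\alpha\|\le C\sqrt\omega$. Since
$a^-=\kappa(a)$, one also has
$$\|a^-\|\le C\|\kappa\|\sqrt\omega,\qquad
\|\nabla'a^-\|\le C\big(\|\nabla'\kappa\|\sqrt\omega+\|\kappa\|\omega\big)\le CB .$$
Hence Lemma~\ref{BOCHNER} gives
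\begin{equation}\label{LH2}
\Lv h\ge\|\nabla'\sigma\|^2+Q(\alpha)-CRB,\qquad
|\partial h|\le R\big(\|\nabla'\sigma\|+C\sqrt\omega\big).
\end{equation}
Consequently $|\partial R|\le\frac12\|\nabla'\sigma\|+C\sqrt\omega$, and
$$\Lv R=\frac{\Lv h}{2R}-\frac{|\partial h|^2}{4R^3}\ge-C(\omega+B).$$
By (\ref{LK}) and the product rule,
$$\Lv\big(\|\kappa\|R\big)\ge(c_1R-C)B-\tfrac12\|\nabla'\kappa\|\,\|\nabla'\sigma\| .$$
Multiply this by $K\ge1$ and add the first inequality in (\ref{LH2}). Since
$\|\nabla'\kappa\|^2\le CB$, we obtain
$$\Lv\big(h+K\|\kappa\|R\big)\ge\tfrac12\|\nabla'\sigma\|^2+Q(\alpha)
+\big((Kc_1-C)R-CK^2\big)B .$$
Choose first $K$ with $Kc_1>C$, and then $\Lambda$ so large that the coefficient
of $B$ is non-negative.

By Lemma~\ref{CUP} and (\ref{BETA}) there is $\beta$ with
$Q(\alpha)+\Lv\beta=c_2\omega$ and $c_2>0$. The continuous function
$u:=h+K\|\kappa\|R+\beta+\varphi$ then satisfies
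$$\Lv u\ge\tfrac12\|\nabla'\sigma\|^2+c_2\omega+\Lv\varphi$$
outside the proper analytic subset $\{\kappa=0\}$. The right hand side is a
continuous, positive definite form on all of $W$. Indeed a null vector has
$\partial z=0$, hence $\partial p=0$, and then $(\partial v)^-=\nabla'\sigma=0$.
Proper analytic subsets are removable for continuous plurisubharmonic functions,
so $u$ is strictly plurisubharmonic on $W$. Thus $u-\log(c-\varphi)$ is a strictly
plurisubharmonic exhaustion of $W$. By Proposition~\ref{STEIN}, $E_Z$ is Stein.

\medskip\noindent
\emph{Case 2: $a=0$ and $e$ is not constant.} By Lemma~\ref{CUP} and (\ref{BETA})
there is $\beta$ with $Q(\alpha)+\Lv\beta=0$. Then $\phi:=h+\beta+\varphi$ is an
exhaustion of $E_Z$, and
$$\Lv\phi\ge\tfrac12\|\db v\|^2+\Lv\varphi\ge0 .$$
Let $|\cdot|$ be the flat metric of $\U\oplus\overline\U$. As $\alpha^u\ne0$, there
are a function $\beta'$ and a constant $c_3>0$ with
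$|\alpha^u|^2+\Lv\beta'=2c_3\omega$.

The map $e^u$ is harmonic and $\db s^u=\db v^u-\alpha^u$. So on the compact set
$\{\phi\le c\}$, by (\ref{SECOND}) and (\ref{THETA}),
\begin{align*}
\Lv|s^u|^2=2|\db s^u|^2+2\langle\Lv v^u,s^u\rangle
&\ge|\alpha^u|^2-C\|\db v\|^2-C\|\vartheta\|\,\|\db v\|\\
&\ge|\alpha^u|^2-c_3\omega-K\Lv\phi
\end{align*}
for a suitable constant $K$. Hence the Levi form of $u:=|s^u|^2+\beta'+(K+1)\phi$
is at least $c_3\omega+\Lv\phi$, which is positive definite. So $u-\log(c-\phi)$ is
a strictly plurisubharmonic exhaustion of $\{\phi<c\}$, and $E_Z$ is Stein by
Proposition~\ref{STEIN}.

\medskip\noindent
\emph{Case 3: $e$ is constant.} After conjugating $\rho$ by an element of $N$, we
may assume that $e=0$. Then $\rho(\Gamma)\subset L\exp U$, and $\Gamma$ acts on the
coordinate $x$ by affine isometries. By Hodge theory there is an equivariant
harmonic map $\xi:\widetilde S\to U$. If $\xi$ is constant, then
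$z\mapsto(f(z),0,\xi,y_0)$ is a holomorphic section of $E$. So assume that $\xi$ is
not constant.

Now $\sigma=v^-$ and $\alpha=a=0$. By Lemma~\ref{BOCHNER},
$$\Lv h\ge\tfrac12\|\db v\|^2\qquad\text{and}\qquad
\Lv h\ge\|\vartheta^*v^-\|^2=\|\vartheta v^+\|^2 .$$
In particular $h+\varphi$ is plurisubharmonic on $\widehat E$. Let
$W:=\{h+\varphi<c\}\subset\widehat E$. This set lies over a relatively compact
subset of $E_Z$. Put $X:=x-\xi(z)$. On $W$, formulas (\ref{SECOND}) and (\ref{CR})
give
$$|\Lv X|+|\Lv y|\le C\Lv h,\qquad
|\db\xi|^2\le C\big(|\db X|^2+|\db y|^2+\Lv h\big).$$

The function $R:=\sqrt{1+|X|^2+|y|^2}$ of $(X,y)$ has gradient of norm at most
$1$, and its Hessian is at least $R^{-3}$ times the identity. Hence for $K$ large
$\phi:=R+Kh$ satisfies
$$\Lv\phi\ge\phi^{-3}\big(|\db X|^2+|\db y|^2\big)+\Lv h\qquad\text{on }W .$$
As $\phi\ge1$, it follows that
$$\Lv\phi^4\ge|\db X|^2+|\db y|^2+\Lv h\ge C^{-1}|\db\xi|^2 .$$
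By (\ref{BETA}) there are $\beta$ and $c_4>0$ such that
$\Lv(2\phi^4+\beta+\varphi)\ge c_4\omega+\Lv\varphi+\Lv\phi^4$. This form is
positive definite, since on a null vector the derivatives of $z$, $p$, $v$, $x$
and $y$ all vanish. Adding $-\log(c-h-\varphi)$ yields a strictly
plurisubharmonic exhaustion of $W$. By Proposition~\ref{STEIN}, $\widehat E$ is
Stein.
\end{proof}

\section{Bundles with symmetric fibre.}

\subsection{Reduction to the case of a compact action on the cone.}

Here we dispose of the monodromy groups which act on $\Omega$ in an unbounded
way. The use of a small power of a norm, averaged over the base, is in the spirit
of the test functions of A. Eskin and G. Margulis (\cite{EsMa04}).

\begin{prop}\label{CONE}
Let $D$ be irreducible and $\rho(\Gamma)\subset P$, as in Section~\ref{TUBE}.
Assume that $\Gamma$ preserves no face of $\overline\Omega$ other than $\{0\}$ and
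$\overline\Omega$, and that its image in $GL(U)$ is not relatively compact. Then
$E$ is Stein.
\end{prop}

\begin{proof}
By (iv) of Theorem~\ref{KW}, the image of $\Gamma$ lies in no proper parabolic
subgroup of $\Aut(\Omega)$. So $U^*$ is completely reducible, and
Theorem~\ref{CORLETTE} provides an equivariant harmonic family of Euclidean norms
$\|\cdot\|_z$ on $U^*$. For $\lambda\ne0$, the logarithm of the norm of $\lambda$ is
a convex function on the space of inner products. Hence $\log\|\lambda\|_z$ is
subharmonic and real-analytic on $\widetilde S$.

We claim that $\|\lambda\|_z$ is non-constant for every
$\lambda\in\overline{\Omega^*}\setminus\{0\}$. Otherwise the orbit of $\lambda$ is
bounded, and $\Gamma$ acts on its span through a relatively compact group.
Averaging gives an invariant $\lambda_0\in\overline{\Omega^*}\setminus\{0\}$. The
face $\overline\Omega\cap\ker\lambda_0$ is invariant, so it is $\{0\}$. Then
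$\overline\Omega\cap\{\lambda_0\le1\}$ is an invariant compact set with non-empty
interior. This contradicts the assumption on the image of $\Gamma$.

Let $C_2$ be the constant of Lemma~\ref{EQ} and let $\nu$ be as in
Proposition~\ref{CRIT}. Choose $q>1$ with $(q-1)C_2\le\nu$, and set
$\varepsilon:=1-1/q$. By the claim, the Laplacian of $\|\lambda\|_z^\varepsilon$ is
real-analytic, non-negative and not identically zero. So it is positive on a
dense open set.

As $\Gamma$ is non-trivial, $\widetilde S$ is the Euclidean or the hyperbolic
plane. Let $N_\lambda$ be the convolution of $\|\lambda\|_z^\varepsilon$ with a fixed
non-zero radial kernel which is smooth, non-negative and compactly supported.
Convolution commutes with the Laplacian, hence $N_\lambda$ is strictly
subharmonic everywhere. It is homogeneous of degree $\varepsilon$ in $\lambda$, and
$N_{\gamma\lambda}(\gamma z)=N_\lambda(z)$. The bundle over $S$ of rays of
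$\overline{\Omega^*}$ is compact. Therefore
$$\Lv N_\lambda\ge c_5N_\lambda\,\omega$$
with $c_5>0$ independent of $\lambda$.

On $\widetilde S\times D$ define
$$u_\lambda:=N_\lambda(z)^q\,\lambda(y)^{1-q}.$$
This function depends only on the ray through $\lambda$. The map
$(m,r)\mapsto m^qr^{1-q}$ is convex on the positive quadrant, increasing in $m$ and
decreasing in $r$. Since $\lambda(y)$ is plurisuperharmonic, it follows that
$\Lv u_\lambda\ge c_5u_\lambda\omega$.

By compactness again, $u_\lambda(z,f^0(z))\ge c_6>0$ for all $z$ and $\lambda$. Then
Lemma~\ref{EQ} gives $u_\lambda\ge c_6e^{-\nu\delta}$. The supremum
$u:=\sup_\lambda u_\lambda$ is continuous and $\Gamma$-invariant, and it inherits the
inequality $\Lv u\ge c_5c_6e^{-\nu\delta}\omega$. Proposition~\ref{CRIT} now shows
that $E$ is Stein.
\end{proof}

\subsection{The main result.}

\begin{teo}\label{MAIN}
Let $E$ be a holomorphic fibre bundle over a compact Riemann surface $S$ whose
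fibre is a bounded symmetric domain $D$. Then $E$ is Stein if and only if it has
no holomorphic section. In all cases $E$ is weakly $1$-complete, and it is Stein
whenever its monodromy is not reductive.
\end{teo}

\begin{proof}
If $E$ has a holomorphic section, then it contains a compact curve and is not
Stein. In this case $E$ is weakly $1$-complete by Proposition~\ref{HARM}, and
$\rho$ is reductive by Theorem~\ref{CORLETTE}. So it remains to show that $E$ is
Stein or has a holomorphic section. We argue by induction on $\dim D$, the case
of a point being trivial.

For reductive $\rho$ the assertion follows from Theorem~\ref{CORLETTE} and
Proposition~\ref{HARM}. Let $\rho$ be non-reductive; we prove that $E$ is Stein.
The base of a finite unramified covering with Stein total space is Stein. So we
may replace $S$ by a finite covering and assume that $\rho(\Gamma)\subset G$.

If $D$ is reducible, then the monodromy of some irreducible factor $D'$ is not
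reductive. The bundle $E_{D'}$ has no holomorphic section, so it is Stein by
induction. Then $E$ is Stein by Corollary~\ref{QUOT}.

Let $D$ be irreducible. The group $\rho(\Gamma)$ lies in a proper parabolic
subgroup of $G$, so it normalizes a proper boundary component. Choose such a
component $F$ of maximal dimension. By (iv) of Theorem~\ref{KW}, $\Gamma$ preserves
no face of $\overline\Omega$ other than $\{0\}$ and $\overline\Omega$. In view of
Proposition~\ref{CONE}, we may assume that the image of $\Gamma$ in $GL(U)$ is
relatively compact.

By induction $E_F$ is Stein or has a holomorphic section. In the first case $E$ is
Stein by Corollary~\ref{QUOT}. In the second case Proposition~\ref{HAT} applies.
As $\rho$ is not reductive, $E$ has no holomorphic section, so
$\widehat E=(\widetilde S\times\widehat D)/\Gamma$ is Stein. Finally
$\widetilde S\times D$ is an invariant Stein domain of
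$\widetilde S\times\widehat D$, because $S$ has positive genus. By (iii) of
Proposition~\ref{STEIN}, its quotient $E$ is Stein.
\end{proof}

Recall that the \emph{Toledo invariant} of $\rho$ is the integral over $S$ of the
pull-back of the Bergman K\"ahler form by any smooth section. It depends only on
$\rho$ and on the orientation of $S$.

\begin{prop}\label{TOLEDO}
If $\rho(\Gamma)$ is not relatively compact in $\Aut(D)$ and the Toledo invariant
of $\rho$ is non-positive, then $E$ is Stein.
\end{prop}

\begin{proof}
Suppose that $f:\widetilde S\to D$ is an equivariant holomorphic map. If $f$ is not
constant, then the Toledo invariant is positive. If $f$ is constant, then
$\rho(\Gamma)$ fixes a point of $D$ and is relatively compact. Both are excluded,
so Theorem~\ref{MAIN} applies.
\end{proof}

\end{document}
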